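\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\A{\mathbb A}
\newcommand\GG{\mathbb G}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\g{\mathfrak g}
\newcommand\kG{\mathfrak G}
\newcommand\kb{\mathfrak b}
\newcommand\n{\mathfrak n}
\newcommand\ke{\mathfrak e}
\newcommand\kv{\mathfrak v}
\newcommand\ks{\mathfrak s}
\newcommand\kt{\mathfrak t}
\newcommand\ka{\mathfrak a}
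\newcommand\kd{\mathfrak d}
\newcommand\kl{\mathfrak l}
\newcommand\kp{\mathfrak p}
\newcommand\ii{\mathrm i}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\pr{pr}

\title{Star-exponential and adapted Fourier transformation\\ on symplectic exponential Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an invariant non-formal star-product, a smooth star-exponential and a unitary noncommutative Fourier transform on every exponential Lie group with a left-invariant symplectic form. This extends the theory known for homogeneous complex bounded domains. We also show that no equivariant quantization covers all co-adjoint orbits of exponential groups.
\end{abstract}

\tableofcontents

\section{Introduction}

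In \cite{BGGS}, Bieliavsky, Gayral, de Goursac and Spinnler constructed a noncommutative Fourier transform on every normal $j$-group, that is, on the split solvable groups attached to homogeneous complex bounded domains. Its kernel is the star-exponential of the left-invariant tracial star-product of \cite{BG}. Both works rely on Pyatetskii-Shapiro's decomposition of the group into elementary factors, each of which is a symplectic symmetric space. As noted in \cite[\S8.2]{GGV}, it is not known in general which groups admit such an equivariant quantizer.

Several results go beyond normal $j$-groups. Arnal and Cortet \cite{AC} defined an adapted Fourier transform on every exponential group, using Moyal products which need not be invariant. On flat orbits of nilpotent groups, the Weyl--Pedersen calculus is equivariant \cite{Pe2,BB}. For certain semidirect products with an orbit of full measure, equivariant quantizations of Kohn--Nirenberg type are built in \cite{BGNT1,BGNT2}. Lastly, Berge and Halvdansson \cite{BH}, in the line of \cite{AFK}, propose a unitary quantization of well-behaved exponential groups with an open orbit. They take the Euclidean Fourier transform of matrix coefficients and restrict it to the orbit. This map is isometric only if these transforms are supported in the orbit. That condition fails in general \cite{KA,CA}, and already for a normal $j$-group (Remark \ref{rmk-wigner}).

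\medskip
In the present article, we treat every exponential Lie group with a left-invariant symplectic form, exact or not. Equivalently, we treat every co-adjoint orbit $\cO$ of an exponential group $G$ which is open in its affine hull $\A$. We first construct an explicit real, tracial and $G$-equivariant quantization of $\cO$. It makes the Schwartz space $\cS(\cO)$ a nuclear Fr\'echet algebra, whose product $\star_\theta$ deforms the pointwise product smoothly (Theorem \ref{thm-quant}).

We then compute the star-exponential. It is a nowhere vanishing smooth function on $G\times\cO$, and it defines a morphism from $G$ to the multiplier algebra which integrates the moment map (Theorem \ref{thm-exp}).

Next, we use it as the kernel of a Fourier transform. This transform is unitary onto $L^2(\A)$ and turns convolution into $\star_\theta$ (Theorem \ref{thm-fourier}). As an application, we obtain dual $2$-cocycles on all unimodular symplectic exponential groups.

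Finally, we discuss the hypotheses. The quantization extends to solvable groups whenever $\cO$ is simply connected (Proposition \ref{prop-solv}). The openness assumption cannot be dropped, even for nilpotent groups (Proposition \ref{prop-no}). We do not classify the remaining orbits that admit an equivariant quantization.

\medskip
As in \cite{Un,BG}, the quantizer is a weighted parity operator. Here it is taken in canonical coordinates adapted to a flag of ideals, in the manner of \cite{Pe1}. In general it does not come from a symmetric space, and the quantizer does not factor as a tensor product. The main new point is Proposition \ref{prop-key}: unitarity can be proved by induction once the two group elements surrounding the parity operator are allowed to differ by a triangular map.

\section{Exponential Lie groups and relatively open orbits}

An {\bf exponential} Lie group $G$ is a connected, simply connected solvable Lie group such that no $\ad_X$, $X\in\g$, has a nonzero purely imaginary eigenvalue. We refer to \cite{Ber} for the orbit method on these groups. Their co-adjoint orbits are simply connected.

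\begin{definition}
A co-adjoint orbit $\cO=G\xi$ is {\bf relatively open} if it is open in its affine hull $\A$.
\end{definition}

This means that the stabilizer $\g_\xi$ is an ideal. We divide $\g$ by $\g_\xi\cap\ker\xi$, and we multiply $G$ by $\R$ if the stabilizer then vanishes. So we may assume that
\[
\g_\xi=\R Z,\qquad Z\text{ central},\qquad \xi(Z)=1 .
\]
A bar denotes the quotient by $N_0:=\exp\R Z$. Then $\A=\{\eta\in\g^*:\eta(Z)=1\}$ and $\cO\simeq\bar G$. The form $\omega(X,Y):=\xi([X,Y])$ is a left-invariant symplectic form on $\bar G$, and every symplectic exponential group arises in this way by central extension. In the exact case, which includes normal $j$-groups, $G=\bar G\times\R$ and $\A\simeq\bar\g^*$.

Set $2d=\dim\cO$, $\lambda_X(\eta)=\eta(X)$ and $\delta(g)=\det\Ad_g$. The Poisson bracket satisfies $\{\lambda_X,\lambda_Y\}=\lambda_{[X,Y]}$. Fix a left Haar measure $dg$ on $\bar G$, and let $d\eta$ be the dual Lebesgue measure on $\A$. Let $\Pf(\eta)$ be the corresponding Pfaffian of $\eta([\cdot,\cdot])$ on $\bar\g$, and $\mu$ the Liouville measure of $\cO$. Then
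\begin{equation}\label{eq-pf}
\Pf(g\eta)=\delta(g)^{-1}\Pf(\eta),\qquad d\mu=|\Pf(\xi)|\,dg=|\Pf(\eta)|^{-1}d\eta .
\end{equation}
The open orbits of $\A$ are the finitely many components of $\{\Pf\neq0\}$.

\begin{definition}
The {\bf Schwartz space} $\cS(\cO)$ consists of the smooth functions on $\cO\subset\A$ all of whose derivatives decay faster than every inverse power of $\varrho(\eta):=1+|\eta|+|\Pf(\eta)|^{-1}$.
\end{definition}

\subsection{Triangular data}

The symbol $\perp$ refers to $\omega$.

\begin{definition}\label{def-datum}
A {\bf triangular datum} consists of an exponential Lie algebra $\kb$ with $\xi$ and $Z$ as above, a flag of ideals
\[
\R Z=\n_0\subset\n_1\subset\dots\subset\n_k=\n,\qquad [\kb,\kb]\subset\n,\qquad[\n,\n_i]\subset\n_{i-1},
\]
and a connected abelian group $S$ acting by semisimple automorphisms. The group $S$ fixes $Z$ and $\xi$, preserves the flag and acts trivially on $\kb/\n$. We require two further conditions.
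\begin{enumerate}
\item Each {\bf block} $W_i=\n_i/\n_{i-1}$ is a copy of $\R$ or $\mathbb C$ on which $S$ acts irreducibly by scalars. An element $X\in\kb$ acts on it by a scalar $\gamma_i(X)\in\Lambda_i$, where $\Lambda_i\subset W_i$ is a real line other than the imaginary axis.
\item One has $\n^\perp\subset\n$, and $\n_{i-1}^\perp\cap\ker\gamma_i\subset\n_i^\perp+\n$ for all $i$.
\end{enumerate}
\end{definition}

The algebra $\g$ need not underlie such a datum. We modify it by semisimple derivations, a device familiar from solvmanifolds \cite{GW}.

\begin{proposition}\label{prop-mod}
There are a triangular datum on a Lie algebra $\kb$ and a subalgebra $\ks_0$ of the Lie algebra of $S$ such that
\[
\kG:=\kb\rtimes\ks_0=\g\rtimes\ks_0 .
\]
The algebra $\ks_0$ acts on $W_i$ through $\Lambda_i$. The forms $\xi$ on $\g$ and on $\kb$ are restrictions of a single form on $\kG$ which vanishes on $\ks_0$.
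\end{proposition}

\begin{proof}
Let $\hat G$ be the identity component of the real Zariski closure of $\Ad(G)$ in $GL(\g)$. We use standard facts on solvable algebraic groups \cite[\S\S7, 10]{Bo}. The group $\hat G$ consists of automorphisms, fixes $Z$, preserves every ideal and acts trivially on $\g/[\g,\g]$. It is the semidirect product of its unipotent radical $\hat N$ and a maximal connected torus $T$. Let $L$ be the stabilizer of $\xi$ and $S$ a maximal connected torus of $L$. We choose $T\supset S$.

Since $\omega$ is nondegenerate on $\bar\g$, we have $\hat\g=\ad\g\oplus\kl$. Hence $\hat G\xi=\cO$, and $L$ is connected because $\cO$ is simply connected. The fibration $\cO\to\hat G/\hat NL=T/S$ has connected fibres. So $T/S$ is simply connected, and $S$ contains the maximal compact subgroup $K$ of $T$.

Let $\pr:\hat\g\to\kt$ be the projection and $\kt_1=\pr(\ad\g)$. As $\kt=\kt_1+\ks$, we can choose $\ka\subset\kt_1$ with $\kt=\ka\oplus\ks$. Let $s(X)$ be the $\ks$-component of $\pr(\ad_X)$, and put
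\[
\ks_0=s(\g)\subset\kt_1,\qquad \kG=\g\rtimes\ks_0,\qquad \kb=\{X-s(X):X\in\g\}.
\]
For $X\in\kG$ write $D_X=\ad_X|_\g\in\hat\g$, and let $\n=\{X\in\kb:\pr D_X=0\}$. Both $\kb$ and $\n$ contain $\kd:=[\g,\g]+\R Z$, which contains $[\kG,\kG]$, so they are $S$-stable ideals. Extend $\xi$ by zero on $\ks_0$. Then $\omega(\ks_0,\kG)=0$, so the kernel of $\omega$ on $\kb$ is $\R Z$. Moreover $\hat\g=D_\kb\oplus\kl$ and $\pr D_\kb=\ka$.

As flag we take a composition series of the $\hat G$-module $\kd/\R Z$, followed by a full flag of $\n/\kd$. On a simple quotient, $\hat N$ acts trivially and $T$ acts by a character. If the character is not real, $K$ acts by all rotations, so $S$ acts irreducibly. Since $\g$ is exponential, the differential of the character maps $\kt_1$ into a real line other than the imaginary axis. As $\pr D_\kG\subset\kt_1$, condition 1 holds, and so does the assertion on $\ks_0$.

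For condition 2, suppose first that $\n_i\subset\kd$, and let $X\in\n_{i-1}^\perp\cap\ker\gamma_i$. The semisimple part $D\in\hat\g$ of $D_X$ is a polynomial in $D_X$ without constant term. Hence $\xi\circ D$ vanishes on $\n_{i-1}$, and $D\n_i\subset\n_{i-1}$. By semisimplicity $D\n_i=D^2\n_i\subset D\n_{i-1}$, so $\xi\circ D$ vanishes on $\n_i$. Write $D=D_{X'}+D'$ with $X'\in\kb$ and $D'\in\kl$. Then $X'\in\n_i^\perp$, and $\pr D_{X-X'}=\pr D'\in\ka\cap\ks=0$. Thus $X\in\n_i^\perp+\n$. The same argument, with $(\kd,\g)$ in place of $(\n_{i-1},\n_i)$, gives $\kd^\perp\subset\n$ in $\kb$. This covers the remaining cases.
\end{proof}

Let $\GG=B\rtimes S_0=G\rtimes S_0$ be the simply connected group of $\kG$, and let $N_i=\exp\n_i$ and $N=N_k$. The stabilizer of $\xi$ in $\GG$ is $N_0S_0$. We thus have identifications of symplectic $\GG$-spaces
\[
\cO\simeq\GG/N_0S_0\simeq\bar B .
\]
We give $\bar B$ the left Haar measure $db=d\mu$.

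\subsection{Reduction}\label{subsec-red}

\begin{lemma}\label{lem-red}
Suppose $k\geq1$. Put $\ke=\n_1\cap\ker\xi\simeq W_1$ and $\kb_0=\ke^\perp$. One of the following cases occurs.
\begin{itemize}
\item[\rm(H)] The space $\ke$ is a symplectic plane, $\kb=\ke\oplus\kb_0$, and $\kb_0+\ks_0$ commutes with $\ke$.
\item[\rm(L)] The space $\ke$ is isotropic, and $\n_j\cap\kb_0=\n_{j-1}$ for some $j\geq2$. There is an $S$-stable $\kv\subset\n_j\cap\ker\xi$ with $\kv\simeq W_j$ and $\kb=\kv\oplus\kb_0$.
\item[\rm(E)] One has $\ke=\R E$ and $\kb_0=\ker\gamma_1$. There is an $S$-fixed $H\in\ker\xi$ with $[H,E]=E+Z$. We put $\kv=\R H$.
\end{itemize}
Set $\kb_1=\kb_0$ in case {\rm(H)}, and $\kb_1=\kb_0/\ke$ otherwise. The images of the $\n_i\cap\kb_0$ make $\kb_1$ a triangular datum. Its blocks are the $W_i$ other than $W_1$ and, in case {\rm(L)}, $W_j$.
\end{lemma}

\begin{proof}
The space $\kb_0$ is the stabilizer of $\xi|_{\n_1}$, so it is a subalgebra and it preserves $\ke$. If $\ke$ is symplectic, $\kb_0+\ks_0$ acts on it by scalars in $\Lambda_1$ and preserves $\omega$. So it acts by zero, and we are in case (H).

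Otherwise $\ke$ is isotropic, hence abelian, and $\kb/\kb_0\simeq\ke^*$ is an irreducible $S$-module. If $\n\not\subset\kb_0$, take the least $j$ with $\n_j\not\subset\kb_0$. The map $W_j\to\kb/\kb_0$ is a nonzero morphism of irreducible modules, hence an isomorphism. This gives (L). If $\n\subset\kb_0$, then $S$ acts trivially on $\kb/\kb_0$, which is therefore a line. Condition 2 for $i=1$ gives $\ker\gamma_1\subset\kb_0$, whence equality. This gives (E) after rescaling $E$.

For $i\geq1$, the orthogonal in $\kb_1$ of the image of $\n_i\cap\kb_0$ is the image of $\n_i^\perp\subset\kb_0$. So condition 2 is inherited. The other conditions are clear.
\end{proof}

In case (H), choose a basis $X,E$ of $\ke$ with $[X,E]=Z$, and put $\kv=\R X$. We iterate the lemma until $k=0$, at which point $\kb=\n^\perp=\R Z$. Let $\kv_1,\kv_2,\dots$ be the successive spaces $\kv$, lifted to $S_0$-stable subspaces of $\ker\xi\subset\kb$. Put
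\[
Q=\kv_1\times\kv_2\times\cdots\simeq\R^d,\qquad\sigma(q)=\exp(q_1)\exp(q_2)\cdots .
\]
Define $\kp\subset\n$ recursively. It is $\R Z$ when $k=0$, it is $\R E+\kp_1$ in case (H), and it is the preimage of $\kp_1$ otherwise. Then $\kp$ is an $S_0$-stable polarization at $\xi$, and $(q,p)\mapsto\sigma(q)p$ is a diffeomorphism $Q\times P\to B$.

In cases (L) and (E), we identify $B/B_0$ with $\kv$ through $\exp$, and we put $\eta(t)=(\exp(t)\xi)|_\ke$ for $t\in\kv$.
\begin{itemize}
\item In case (L), $\eta(t)=-\omega(t,\cdot)$. The action of $B$ on $\kv\simeq\ke^*$ is affine, $N$ acts by translations, $N_{j-1}$ acts trivially, and $\exp(t)$ translates by $t$.
\item In case (E), write $t$ for $tH$. Then $\eta(t)(E)=e^{-t}-1$, and $B$ acts by the translations $b\cdot t=t+\gamma_1(\log b)$.
\end{itemize}

For $g\in\GG$, write $g\sigma(q)=\sigma(g\cdot q)\,p$ with $p\in PS_0$, and put $\Phi(g,q)=\xi(\log p)$. This is a cocycle:
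\[
\Phi(gg',q)=\Phi(g,g'\cdot q)+\Phi(g',q).
\]
The action on $Q$ is triangular:
\begin{equation}\label{eq-tri}
(g\cdot q)_\nu=L_\nu(g)\,q_\nu+(\text{a function of }g,q_1,\dots,q_{\nu-1}).
\end{equation}
Here $L_\nu$ is a morphism trivial on $N$. It takes values in $\exp\Lambda_j$ at a step (L), and it equals $1$ at the other steps. At a step (E), the second term is an additive character $a_\nu(g)$, also trivial on $N$. Indeed, all this holds for $\nu=1$. The later coordinates are moved by an element of the reduced group, whose class modulo $N$ depends only on $gN$, through a morphism. The Jacobian of $g$ on $Q$ is $J(g)=\prod_\nu|\det L_\nu(g)|$.

\subsection{Schwartz spaces}

A smooth map between Euclidean spaces is {\bf tempered} if it and all its derivatives are polynomially bounded. A tempered diffeomorphism is required to have a tempered inverse.

Choose a basis $H_1,\dots,H_l$ of a complement of $\n$, and write $b=e^{a_1H_1}\cdots e^{a_lH_l}e^Y$ with $Y\in\n$. We give $B$ the chart $(\sinh a_1,\dots,\sinh a_l,Y)$. In the variables $(a,Y)$, the group operations and the changes of basis have linear $a$-components. Their $Y$-components, and the entries of $\Ad$, are polynomials in $a$, $Y$ and exponentials of linear forms in $a$. This follows by integrating equations such as $\dot n\,n^{-1}=e^{-t\ad_H}Y$, satisfied by $n=e^{-tH}e^{t(H+Y)}$, in the nilpotent group $N$. So all these maps are tempered.

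We give $Q$ the chart $r$, with $r_\nu=\sinh q_\nu$ at the steps (E) and $r_\nu=q_\nu$ at the others. The space $\cS(Q)$ refers to this chart. The decompositions $B=\exp(\kv)B_0$ and $B=\sigma(Q)P$ are tempered diffeomorphisms, as one sees by taking the $H_i$ adapted to the reduction.

\begin{lemma}\label{lem-schwartz}
The map $b\mapsto b\xi$ identifies $\cS(\cO)$ with the Schwartz space of $\bar B$ in the above chart.
\end{lemma}

\begin{proof}
The orbit map is tempered, and so is $\Pf(b\xi)^{-1}$ by \eqref{eq-pf}. Conversely, a continuous semialgebraic function on a closed semialgebraic set has polynomial growth \cite[Prop.~2.6.2]{BCR}. Applying this to the graph of $1/\Pf$, we see that continuous semialgebraic functions on $\cO$ are bounded by powers of $\varrho$.

The projection $\cO\to T/S\simeq(\R_+^*)^l$ is semialgebraic, and $\kb/\n\simeq\kt/\ks$. So $e^{|a|}$ is bounded by a power of $\varrho(b\xi)$. The same then holds for $e^Y\xi$. It also holds for $Y$ modulo $Z$, because the orbit map of the unipotent group $\bar N$ is a closed polynomial embedding. Finally, in a right-invariant frame, the differential of the inverse map at $\eta$ is given by the inverse of $\eta([\cdot,\cdot])$. So all its derivatives are bounded by powers of $\varrho$.
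\end{proof}

For a normal $j$-group one has $B=G$, and $\cS(\cO)$ is the Schwartz space used in \cite{BGGS}.

\section{Quantization}

\subsection{The quantizer}

For $\theta\neq0$, let $U=U_\theta$ be the representation of $\GG$ on $L^2(Q,dq)$ induced from $PS_0$:
\begin{equation}\label{eq-U}
(U(g)\psi)(g\cdot q)=J(g)^{-1/2}\,e^{\frac\ii\theta\Phi(g,q)}\,\psi(q).
\end{equation}
It acts smoothly on $\cS(Q)$. The group $P$ acts unipotently on $\kG^*$, so $P\xi$ is closed. It is also open in the affine space of forms which agree with $\xi$ on $\kp+\ks_0$, hence equal to it. This is Pukanszky's condition. The restriction $U|_G$ is induced from $G\cap PS_0$, so it is the irreducible representation attached to $\theta^{-1}\cO$ \cite{Ber}.

For each block $W_i$, set $\ell_i(q)=\sum_\nu\gamma_i(q_\nu)$. The sum runs over the steps of type (E), up to and including the step which removes $W_i$. Write $|z|_i=|z|^{\dim W_i}$, and define
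\begin{equation}\label{eq-m}
m(q)=\prod_i|\cosh\ell_i(q)|_i^{1/2},\qquad(\Sigma\psi)(q)=\psi(-q).
\end{equation}
The group $S_0$ acts linearly on $Q$ and fixes the coordinates of type (E). So $U(N_0S_0)$ commutes with $m\Sigma$, and the following definition makes sense.

\begin{definition}
The {\bf quantizer} and the {\bf quantization map} are
\[
\Omega(g\xi)=2^d\,U(g)\,m\Sigma\,U(g)^{-1},\qquad
\Op(f)=(2\pi|\theta|)^{-d}\int_\cO f(x)\,\Omega(x)\,d\mu(x),
\]
for $g\in\GG$ and $f\in\cS(\cO)$. The integral is taken weakly on $\cS(Q)$.
\end{definition}

By \eqref{eq-U}, the kernel $K$ of $U(g)\Op(f)$ is given, on a test function $\phi$, by
\begin{equation}\label{eq-kernel}
\iint K\phi=\frac{J(g)^{1/2}}{(\pi|\theta|)^{d}}\int_{\bar B}\int_Q f(b)J(b)\,m(t)\,e^{\frac\ii\theta(\Phi(gb,t)-\Phi(b,-t))}\,\phi\big(gb\cdot t,\,b\cdot(-t)\big)\,dt\,db .
\end{equation}

\subsection{Unitarity}

The reduction does not preserve the form of $\Op$, so we work with a larger class of maps. Below, $y$ is a parameter in a Euclidean space, and $\theta$ ranges over all of $\R$.

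\begin{definition}
A family of maps $\varphi=\varphi_{\theta,y}:B\to B$, tempered in $(\theta,y,b)$, is {\bf admissible} if $\varphi_{0,y}$ is the identity and
\[
\varphi(b)\in bN,\qquad\varphi(bz)=\varphi(b)z,\qquad\varphi(be^Y)\in\varphi(b)\,e^{c_iY}N_{i-1}
\]
for $z\in N_0$, $i\geq1$ and $Y\in\n_i$. Here $c_i=c_i(\theta,y)\in\exp\Lambda_i$ acts on $W_i$, and $c_i^{\pm1}$ are tempered.
\end{definition}

For such a family and $\theta\neq0$, put
\[
m_c(q)=\prod_i\Big|\frac{e^{-\ell_i(q)}+c_ie^{\ell_i(q)}}2\Big|_i^{1/2},\qquad
\Op^\varphi(f)=(\pi|\theta|)^{-d}\int_{\bar B}f(b)\,U(b)\,m_c\Sigma\,U(\varphi(b))^{-1}db .
\]
Thus $\Op=\Op^{\mathrm{id}}$. Note that $|1+c|$ is bounded below on $\exp\Lambda_i$, since $\Lambda_i$ is not the imaginary axis.

As for the tangent groupoid \cite{Co}, we define the {\bf rescaled kernel} $k$ of an operator $A$ by
\[
(A\psi)(r)=\int k(r,u)\,\psi(r-\theta u)\,du .
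\]
We call {\bf elementary} the partial Fourier transforms, the pull-backs by tempered diffeomorphisms, and the multiplications by tempered functions with tempered reciprocal. These operations must leave the parameters $(\theta,y)$ untouched, and temperedness is meant jointly in all variables. They are isomorphisms of Schwartz spaces. Together with their inverses, they depend smoothly on the parameters.

\begin{proposition}\label{prop-key}
For every admissible $\varphi$ there is a finite composition $\cK$ of elementary operations such that, for $\theta\neq0$ and $f\in\cS(\bar B)$, the rescaled kernel of $\Op^\varphi(f)$ is $\cK_{\theta,y}f$. Moreover,
\[
\|\Op^\varphi(f)\|_{HS}^2=(2\pi|\theta|)^{-d}\,\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
We often use the following consequence of Taylor's formula: if a tempered function vanishes at $\theta=0$, then its quotient by $\theta$ is tempered. We argue by induction on the length of the flag. For length zero, $\Op^\varphi$ is multiplication by $e^{\ii\alpha/\theta}$ with $\alpha$ such a function.

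For the inductive step, let $U_1$ and $\Sigma_1$ refer to $B_1$. We have $m_c(t,\cdot)=\beta(t)\,m_{c'}$ for $t\in\kv$, where $m_{c'}$ is the weight of $B_1$ and
\begin{align*}
&\text{(H)}&&\beta^2=|\tfrac12(1+c_1)|_1,&&c_i'=c_i,\\
&\text{(L)}&&\beta^2=|\tfrac12(1+c_1)|_1\,|\tfrac12(1+c_j)|_j,&&c_i'=c_i,\\
&\text{(E)}&&\beta^2=\tfrac12(e^{-t}+c_1e^t)\,\epsilon(t)^{-1},&&c_i'=c_i\,e^{2t\gamma_i(H)}.
\end{align*}
Here $\epsilon(t)$ is the determinant of $\Ad_{\exp t}$ on $\kb/\n_1$. It equals $\prod_{i\geq2}|e^{t\gamma_i(H)}|_i$ in case (E), and $1$ in case (L).

\smallskip\noindent
\emph{Case} (H). For $v\in\ke$ and $h\in B_1$ we have $U(he^v)=W(v)\otimes U_1(h)$, where $W$ is the Schr\"odinger representation. Write $\varphi(h)=\varphi_1(h)e^{v_0(h)}$ with $\varphi_1(h)\in B_1$ and $v_0(h)\in\ke$. Then $\varphi_1$ is admissible, with the same $c_i$. Modulo $N_0$, we have $\varphi(he^v)=\varphi_1(h)e^{v'}$ with $v'=c_1v+v_0(h)$. Moreover,
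\[
W(v)\Sigma W(v')^{-1}=e^{\frac\ii{2\theta}\omega(v,v')}\,W(x)\Sigma W(x)^{-1},\qquad x=\tfrac12(v+v'),\qquad dx=\beta^2dv .
\]
Hence $\Op^\varphi(f)=(\Op^{\rm Weyl}\otimes\Op^{\varphi_1})(F)$, where $F(x,h)=\beta^{-1}e^{\ii\alpha/\theta}f(he^v)$ and $\alpha$ is real, tempered and zero at $\theta=0$. The map $f\mapsto F$ is elementary and preserves the $L^2$-norm. The Weyl quantization has the stated properties, since its rescaled kernel is obtained by a partial Fourier transform and a shear. This settles case (H).

\smallskip
In cases (L) and (E), $U$ is induced from $B_0$, and it acts on functions on $\kv$ with values in the space of $U_1$. Let $n=\dim\kv$. We write $\sigma(t)=\exp t$, and $J_1(b)$ for the Jacobian of $b$ on $\kv$. We choose the Lebesgue measures on $\kv$ and $\ke$ dual to each other under $\omega$.

\smallskip\noindent
\emph{Step 1: a change of variables.} For $b\in B$ and $t\in\kv$, put
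\[
q=b\cdot t,\quad q'=\varphi(b)\cdot(-t),\quad h=\sigma(q)^{-1}b\,\sigma(t),\quad h'=\sigma(q')^{-1}\varphi(b)\,\sigma(-t).
\]
Then $h,h'\in B_0$. Since $J_1(\varphi(b))=J_1(b)$, we have
\begin{equation}\label{eq-weak}
\big\langle\psi,U(b)m_c\Sigma U(\varphi(b))^{-1}\psi'\big\rangle
=J_1(b)\int_\kv\beta(t)\,\big\langle\psi(q),U_1(h)\,m_{c'}\Sigma_1U_1(h')^{-1}\psi'(q')\big\rangle\,dt .
\end{equation}
The map $(bN_1,t)\mapsto(q,q',hN_1)$ is a tempered diffeomorphism $B/N_1\times\kv\to\kv\times\kv\times\bar B_1$. Indeed, $b=\sigma(q)h\sigma(-t)$, and $t$ is recovered from
\begin{equation}\label{eq-t}
\text{(L)}\quad\varphi(\sigma(q)h)^{-1}\cdot q'=-(1+c_j)\,t,\qquad\qquad\text{(E)}\quad q-q'=2t .
\end{equation}
The first equation holds because $\varphi(b)\in\varphi(\sigma(q)h)\,\sigma(-c_jt)N_{j-1}$. The second holds because $\varphi(b)\in bN$.

Let $d\dot b$ be the left Haar measure of $B/N_1$ with $db=d\dot b\,dY$, $Y\in\ke$. For fixed $t$, we have $d\dot b=J_1(b)^{-1}\epsilon(t)\,dq\,dh$. For fixed $(q,h)$, \eqref{eq-t} gives $dq'=J_1(b)\kappa\,dt$, where $\kappa=|1+c_j|_j$ in case (L) and $\kappa=2$ in case (E). Therefore
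\begin{equation}\label{eq-jac}
dq\,dq'\,dh=J_1(b)^2\,\kappa\,\epsilon(t)^{-1}\,d\dot b\,dt .
\end{equation}

\noindent
\emph{Step 2: Fourier transform along $\ke$.} Let $\Gamma\subset B$ be a tempered cross-section of $B/N_1$. For $b\in\Gamma$ and $Y\in\ke$, write $\varphi(be^Y)=\varphi(b)e^{c_1Y}e^{\alpha Z}$. The function $\alpha$ is tempered and vanishes at $\theta=0$. Replacing $b$ by $be^Y$ leaves $q$ and $q'$ unchanged. It multiplies the integrand of \eqref{eq-weak} by $e^{\ii\langle w,Y\rangle-\ii\alpha/\theta}$, where
\begin{equation}\label{eq-w}
\theta w=\eta(t)-c_1^*\,\eta(-t).
\end{equation}
The right-hand side is $(1+c_1^*)\eta(t)$ in case (L), and $e^{-t}-1-c_1(e^t-1)$ in case (E). In both cases it is a tempered diffeomorphism $\kv\to\ke^*$ fixing $0$. Its Jacobian $\kappa'$ is $|1+c_1|_1$ or $e^{-t}+c_1e^t$ respectively, so that
\begin{equation}\label{eq-beta}
\beta^2=4^{-n}\,\kappa\,\kappa'\,\epsilon^{-1}.
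\end{equation}
We put $\hat f(b,w)=\int_\ke f(be^Y)\,e^{\ii\langle w,Y\rangle-\ii\alpha/\theta}\,dY$.

Let $r$ and $r-\theta u$ be the coordinates of $q$ and $q'$ in the chart of $\kv$. We claim that $(b,w)\mapsto(r,u,hN_1)$ is a tempered diffeomorphism jointly with $(\theta,y)$, including at $\theta=0$. As a function of $(\theta,y,w)$, the variable $t$ is tempered and vanishes at $\theta=0$. So $q=q'$ at $\theta=0$, and $u$ is tempered. Conversely, as a function of $(\theta,y,r,u,h)$, the variable $t$ is tempered and vanishes at $\theta=0$, by \eqref{eq-t}. So $w$ is tempered by \eqref{eq-w}. The two maps are mutually inverse for $\theta\neq0$, hence for all $\theta$.

\smallskip\noindent
\emph{Step 3: the reduced family.} Fix $(q,q')$. By Step 1, each element of $\bar B_1$ determines a pair $(b,t)\in\Gamma\times\kv$, hence elements $h,h'$, which we view in $B_1$. Define $\varphi_1(hz)=h'z$ for $z\in N_0$. We claim that $\varphi_1$ is admissible, with parameters $(\theta,y,r,u)$ and scalars $c'_i$.

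It is tempered. At $\theta=0$ we have $q=q'$ and $t=0$, so $h'=h$. Next, $h'\in hN$: in case (L) because $\sigma(\kv)\subset N$, and in case (E) because $q-q'=2t$. Now replace $h$ by $he^Y$, where $Y\in\n_i\cap\kb_0$ and $W_i$ is a block of $\kb_1$. We compute modulo $N_{i-1}$.
\begin{itemize}
\item In case (E), $t$ is unchanged. The element $b$ is multiplied on the right by $\exp(e^{t\gamma_i(H)}Y)$, so $h'$ is multiplied on the right by $\exp(c_ie^{2t\gamma_i(H)}Y)$.
\item In case (L) with $i<j$, $t$ is unchanged by \eqref{eq-t}, because $N_i$ acts trivially on $\kv$. As $\sigma(\kv)\subset N$ acts trivially on $W_i$, the element $h'$ is multiplied by $e^{c_iY}$.
\item In case (L) with $i>j$, we have $\sigma(\kv)\subset N_{i-1}$. So $h'\equiv\varphi(h)$, and $h'$ is again multiplied by $e^{c_iY}$.
\end{itemize}
Finally, $c'$ depends only on the parameters, by \eqref{eq-t}. This proves the claim.

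\smallskip\noindent
\emph{Step 4: conclusion.} Integrate \eqref{eq-weak} against $f$, and use Step 2 and \eqref{eq-jac}. The operator-valued kernel of $\Op^\varphi(f)$ at $(q,q')$ is $|\theta|^{-n}\Op^{\varphi_1}(F)$, where
\[
F(r,u,h)=\pi^{-n}J_1(b)^{-1}\,\epsilon\,\kappa^{-1}\beta\,\hat f(b,w).
\]
The map $f\mapsto F$ is a composition of elementary operations. The rescaled kernel of $\Op^\varphi(f)$ is that of $\Op^{\varphi_1}(F)$, multiplied by the derivative of the chart change $r\mapsto q$ at $r-\theta u$. So the first assertion follows by induction. By \eqref{eq-jac}, \eqref{eq-beta} and $\kappa'dt=|\theta|^ndw$,
\[
\int|F|^2\,dq\,dq'\,dh=\pi^{-2n}\!\int\epsilon\,\kappa^{-1}\beta^2|\hat f|^2\,d\dot b\,dt
=\frac{|\theta|^n}{(2\pi)^{2n}}\int|\hat f|^2\,d\dot b\,dw=\frac{|\theta|^n}{(2\pi)^{n}}\,\|f\|_2^2 .
\]
Multiplying by $|\theta|^{-2n}(2\pi|\theta|)^{-(d-n)}$ gives the second assertion.
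\end{proof}

\subsection{The star-product}

\begin{theorem}\label{thm-quant}
Let $\cO$ be a relatively open co-adjoint orbit of an exponential Lie group $G$, and let $\theta\neq0$.
\begin{enumerate}
\item The map $\Op$ is a topological isomorphism from $\cS(\cO)$ onto the algebra of operators with kernel in $\cS(Q\times Q)$. The map $(2\pi|\theta|)^{d/2}\Op$ extends to a unitary operator from $L^2(\cO,\mu)$ onto the Hilbert--Schmidt operators.
\item For $f,h\in\cS(\cO)$ and $g\in G$,
\[
\Op(\bar f)=\Op(f)^*,\qquad\Op(f\circ g^{-1})=U(g)\Op(f)U(g)^{-1},
\]
\begin{equation}\label{eq-tracial}
\Tr\big(\Op(f)\Op(h)\big)=(2\pi|\theta|)^{-d}\int_\cO fh\,d\mu .
\end{equation}
\item The $G$-invariant product $f\star_\theta h:=\Op^{-1}(\Op(f)\Op(h))$ makes $\cS(\cO)$ a nuclear Fr\'echet algebra. The map $\theta\mapsto f\star_\theta h$ extends to a smooth map $\R\to\cS(\cO)$, and
\[
f\star_\theta h=fh-\tfrac{\ii\theta}2\{f,h\}+O(\theta^2).
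\]
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 is Proposition \ref{prop-key} for $\varphi=\mathrm{id}$, together with Lemma \ref{lem-schwartz}. Equivariance holds by construction. The operator $m\Sigma$ is symmetric because $m$ is real and even. This gives the formula for the adjoint, and \eqref{eq-tracial} then follows from unitarity.

Rescaled kernels compose by
\[
(k_1*_\theta k_2)(r,u)=\int k_1(r,v)\,k_2(r-\theta v,u-v)\,dv .
\]
This product is smooth in $\theta\in\R$ on the Schwartz space. Hence so is $f\star_\theta h=\cK_\theta^{-1}(\cK_\theta f*_\theta\cK_\theta h)$. It remains to identify $\cK_0$.

For $b=\sigma(q)p$, define a covector $\mathsf p\in T_q^*Q$ by $\mathsf p\,dq=-\langle p\xi,\sigma^{-1}d\sigma\rangle$. Then
\begin{equation}\label{eq-darboux}
\langle\xi,b^{-1}db\rangle=-\mathsf p\,dq+d(\xi(\log p)).
\end{equation}
With Pukanszky's condition, this shows that $(q,\mathsf p)$ is a global Darboux chart $\cO\to T^*Q$, in which $\omega=d\mathsf p\wedge dq$ and $\{\mathsf p_a,q_{a'}\}=\delta_{aa'}$. Evaluate \eqref{eq-darboux} on the curve $t\mapsto b\sigma(t)$ at $t=0$. Since $\xi$ vanishes on the $\kv_\nu$, we get $\partial_t\Phi(b,0)=\mathsf p\circ\partial_t(b\cdot t)|_{t=0}$.

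Now take $f$ and $\phi_0$ smooth with compact support. In \eqref{eq-kernel}, put $g=e$ and $t=\theta v/2$, and take $\phi=\phi_0(r,(r-r')/\theta)$. The variable $v$ stays in a compact set as $\theta\to0$. By dominated convergence,
\[
(\cK_0f)(r,u)=(2\pi)^{-d}\int f(r,\mathsf p)\,e^{\ii\mathsf pu}\,d\mathsf p ,
\]
where $\mathsf p$ is now expressed in the chart $r$. By density, this holds on $\cS(\cO)$. Under $\cK_0$, the product $*_\theta$ becomes $fh-\ii\theta\,\partial_{\mathsf p}f\,\partial_rh+O(\theta^2)$. Hence $f\star_0h=fh$. Since $*_0$ is commutative, we also get
\[
f\star_\theta h-h\star_\theta f=-\ii\theta\{f,h\}+O(\theta^2).
\]
Finally, $U_{-\theta}$ is the complex conjugate of $U_\theta$, so $\Op_{-\theta}(f)$ is the transpose of $\Op_\theta(f)$. Thus $f\star_{-\theta}h=h\star_\theta f$, and the first-order term is antisymmetric.
\end{proof}

\section{Determination of the star-exponential}

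\subsection{Multipliers}

Using \eqref{eq-tracial}, we extend $\Op$ by duality to an isomorphism from $\cS'(\cO)$ onto the operators with tempered kernel. This defines $T\star_\theta f$ and $f\star_\theta T$ for $T\in\cS'(\cO)$ and $f\in\cS(\cO)$.

\begin{definition}
The {\bf multiplier algebra} $\mathcal M_\theta(\cO)$ consists of the $T\in\cS'(\cO)$ whose left and right star-multiplications map $\cS(\cO)$ continuously into itself. The {\bf star-exponential} is $\cE_g:=\Op^{-1}(U(g))$, for $g\in G$.
\end{definition}

If an operator and its adjoint are continuous on $\cS(Q)$, then its symbol is a multiplier. This applies to $U(g)$ and to $dU(X)$.

\subsection{Computation of the star-exponential}

Each $1+L_\nu(g)$ is invertible. By \eqref{eq-tri}, the equation $g\cdot q=-q$ therefore has a unique solution $q_g$. It is found one coordinate at a time and is smooth in $g\in\GG$. Put
\begin{equation}\label{eq-E}
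E(g)=\frac{2^d\,J(g)^{1/2}\,m(q_g)}{\prod_\nu|\det(1+L_\nu(g))|}\;e^{\frac\ii\theta\Phi(g,q_g)} .
\end{equation}

\begin{theorem}\label{thm-exp}
For $g\in G$ and $b\in B$, one has
\[
\cE_g(b\xi)=E(b^{-1}gb).
\]
Thus $\cE$ is smooth and nowhere zero on $G\times\cO$, and $|\cE_g|$ is constant on $\cO$. Each $\cE_g$ lies in $\mathcal M_\theta(\cO)$, and
\[
\cE_e=1,\qquad\cE_g\star_\theta\cE_{g'}=\cE_{gg'},\qquad\overline{\cE_g}=\cE_{g^{-1}},\qquad\cE_{g'gg'^{-1}}(g'x)=\cE_g(x).
\]
For $X\in\g$, one has $\Op(\lambda_X)=-\ii\theta\,dU(X)$. Consequently $\lambda_X\in\mathcal M_\theta(\cO)$, and
\[
\partial_s\cE_{e^{sX}}=\tfrac\ii\theta\,\lambda_X\star_\theta\cE_{e^{sX}},\qquad\lambda_X\star_\theta f-f\star_\theta\lambda_X=-\ii\theta\{\lambda_X,f\}.
\]
\end{theorem}

\begin{proof}
Let $f\in C_c^\infty(\cO)$. The operator $U(g)\Op(f)$ has a Schwartz kernel. Its trace is therefore the limit of \eqref{eq-kernel} for $\phi=\phi_n(q-q')$, where $\phi_n$ is an approximate identity with shrinking compact support.

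By \eqref{eq-tri}, the map $t\mapsto gb\cdot t-b\cdot(-t)$ is triangular, with diagonal blocks $L_\nu(b)(1+L_\nu(g))$. So it is a diffeomorphism of $Q$, with Jacobian $J(b)\prod_\nu|\det(1+L_\nu(g))|$. It vanishes at $t=q_{g'}$, where $g'=b^{-1}gb$. At this point the cocycle identity gives $\Phi(gb,t)-\Phi(b,-t)=\Phi(g',q_{g'})$. Since $L_\nu(g')=L_\nu(g)$, we obtain
\begin{equation}\label{eq-trace}
\Tr\big(U(g)\Op(f)\big)=(2\pi|\theta|)^{-d}\int_{\bar B}f(b)\,E(b^{-1}gb)\,db .
\end{equation}
The coordinates of type (E) of $q_g$ are $-a_\nu(g)/2$. So $|E(g)|$ depends only on $gN$, and $|E(b^{-1}gb)|=|E(g)|$. Hence \eqref{eq-trace} extends to $\cS(\cO)$ and proves the formula for $\cE_g$. We have $E(e)=1$, and the other algebraic identities follow from Theorem \ref{thm-quant}.

Next, $|E(g^{-1})|=|E(g)|$, so $d|E|$ vanishes at $e$. Moreover $\Phi(g,q_g)=\xi\big(\log(\sigma(-q_g)^{-1}g\,\sigma(q_g))\big)$ has differential $\xi$ at $e$, because $\xi$ vanishes on the $\kv_\nu$. Thus $dE_e=\frac\ii\theta\xi$. Differentiating \eqref{eq-trace} at $g=e$ gives $\Op(\lambda_X)=-\ii\theta\,dU(X)$. The last two formulas follow by differentiating the group law and the equivariance relation.
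\end{proof}

\begin{example}
For an elementary normal $j$-group of dimension $2n+2$, there is one step (E) followed by $n$ steps (L). In the coordinates $(a,x,\ell)$ of \cite{BGGS}, we find
\[
m=\cosh(2a)^{1/2}\cosh(a)^n,\qquad|\cE_{(a,x,\ell)}|=\cosh(a)^{1/2}\cosh(a/2)^n .
\]
So $2^dm$ is the multiplier used there, and we recover the quantizer and the star-exponential of that paper.
\end{example}

\begin{example}
Consider the group of $2d$-jets of orientation-preserving diffeomorphisms of $(\R,0)$. Its Lie algebra has a basis $e_0,\dots,e_{2d-1}$, with $[e_a,e_{a'}]=(a'-a)e_{a+a'}$ and $e_a=0$ for $a\geq2d$. The orbits of $\pm e_{2d-1}^*$ are open. For $d\geq2$ this is not a normal $j$-group, and its nilradical $N$ has nilpotency class $2d-2$. The first step is of type (E) and the others are of type (L). For $q_1=te_0$ and $g\in e^{se_0}N$, we find
\[
m=\prod_{a=1}^{2d-1}\cosh(at)^{1/2},\qquad|\cE_g|=\prod_{a=1}^{2d-1}\cosh(as/2)^{1/2}.
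\]
\end{example}

\section{Adapted Fourier transformation}

\subsection{Definition}

We carry out the construction on each open orbit of $\A$. This defines $\cE_g$ almost everywhere on $\A$. Let $L^2_\theta(G)$ be the space of functions $f$ on $G$ which satisfy $f(ge^{sZ})=e^{-\ii s/\theta}f(g)$ and are square-integrable on $\bar G$. In the exact case it is simply $L^2(\bar G)$. Convolution, denoted by $*$, is taken over $\bar G$.

\begin{definition}
Let $f\in L^2_\theta(G)$ be smooth, with compact support modulo $N_0$. Its {\bf adapted Fourier transform} is
\[
(\cF f)(\eta)=\int_{\bar G}f(g)\,\delta(g)^{1/4}\,\cE_g(\eta)\,dg,\qquad\eta\in\A .
\]
\end{definition}

For normal $j$-groups, the modified star-exponential of \cite{BGGS} is a constant multiple of $|\Pf(\eta)|^{1/2}\delta(g)^{1/4}\cE_g(\eta)$ on each orbit. We have moved the first factor into the measure.

\subsection{Fourier analysis}

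We use two classical results. The first is Fujiwara's theorem \cite{Fu}, applied to the subgroup $N_0$. It says that the left regular representation on $L^2_\theta(G)$ is a direct integral of the representations attached to the orbits in $\theta^{-1}\A$, with respect to the image of the Lebesgue measure class. In our case, it is thus a direct sum of multiples of the representations $U$ of the open orbits.

The second is due to Duflo and Moore \cite{DM}. An irreducible subrepresentation $U$ of $L^2_\theta(G)$ has a formal degree operator $D$. It is positive, it is determined up to a scalar by $U(g)DU(g)^{-1}=\delta(g)D$, and it is normalized by
\begin{equation}\label{eq-orth}
\int_{\bar G}|\langle\psi,U(g)\psi'\rangle|^2dg=\|\psi\|^2\,\|D^{-1/2}\psi'\|^2 .
\end{equation}
The map $f\mapsto U(f)D^{1/2}$ is unitary from the $U$-isotypic component onto the Hilbert--Schmidt operators, and it vanishes on the orthogonal complement.

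\begin{lemma}\label{lem-D}
Put $\varpi=(2\pi|\theta|)^{-d}|\Pf|$. Then $D$ is multiplication by $\varpi(\sigma(q)\xi)$, and
\begin{equation}\label{eq-D}
\Op(\varpi^{2z}T)=D^z\Op(T)D^z\qquad(z\in\R,\ T\in\cS'(\cO)).
\end{equation}
\end{lemma}

\begin{proof}
Define $D$ as this multiplication operator. The character $\delta$ is trivial on $N$, and also on $S_0$, which preserves $\omega$. By \eqref{eq-pf}, we get $U(g)DU(g)^{-1}=\delta(g)D$. Since $\log\delta(\sigma(q))$ is linear in $q$, we have $D^z\Sigma D^z=\varpi(\xi)^{2z}\Sigma$. Hence $D^z\Omega(x)D^z=\varpi(x)^{2z}\Omega(x)$, which gives \eqref{eq-D}. In particular, $\Op(\varpi^{-1})=D^{-1}$.

It remains to check the normalization. Let $h,h'\in\cS(\cO)$ be the symbols of $|\psi\rangle\langle\psi|$ and $|\psi'\rangle\langle\psi'|$, with $\psi,\psi'\in\cS(Q)$. By \eqref{eq-tracial}, the left-hand side of \eqref{eq-orth} equals
\[
(2\pi|\theta|)^{-d}\int_\cO h(x)\int_{\bar G}h'(g^{-1}x)\,dg\,d\mu(x).
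\]
The inner integral does not depend on $x$. It equals
\[
\int_{\bar G}h'(g\xi)\,\delta(g)\,dg=\int_\cO h'\,|\Pf|^{-1}d\mu=\|D^{-1/2}\psi'\|^2 .
\]
Since $(2\pi|\theta|)^{-d}\int h\,d\mu=\|\psi\|^2$, this proves \eqref{eq-orth}.
\end{proof}

\begin{theorem}\label{thm-fourier}
Let $\bar G$ be an exponential Lie group with a left-invariant symplectic form.
\begin{enumerate}
\item The transform $\cF$ extends to a unitary isomorphism
\[
\cF:L^2_\theta(G)\longrightarrow L^2\big(\A,(2\pi\theta)^{-2d}d\eta\big).
\]
For $h\in L^1(\A)\cap L^2(\A)$,
\[
(\cF^{-1}h)(g)=(2\pi\theta)^{-2d}\,\delta(g)^{1/4}\int_\A h(\eta)\,\overline{\cE_g(\eta)}\,d\eta .
\]
\item If $f_1,f_2$ are smooth with compact support modulo $N_0$, then $\cF(f_1*f_2)=\cF f_1\star_\theta\cF f_2$ on each open orbit.
\item For each open orbit $\cO$, the map $\cF^{-1}$ is an algebra isomorphism from $(\cS(\cO),\star_\theta)$ onto a convolution algebra of smooth square-integrable functions.
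\end{enumerate}
\end{theorem}

\begin{proof}
On each open orbit, $\Op(\cF f)=U(\delta^{1/4}f)$. This operator and its adjoint preserve $\cS(Q)$. Multiplication by the character $\delta^{1/4}$ respects convolution, so item 2 follows. By \eqref{eq-D},
\[
\Op(\varpi^{1/2}\cF f)=D^{1/4}\,U(\delta^{1/4}f)\,D^{1/4}=U(f)D^{1/2}.
\]
By Theorem \ref{thm-quant} and \eqref{eq-pf}, the map $h\mapsto\Op(\varpi^{1/2}h)$ is unitary from $L^2(\cO,(2\pi\theta)^{-2d}d\eta)$ onto the Hilbert--Schmidt operators. So $\cF$ maps the $U$-isotypic component unitarily onto this space. These components exhaust $L^2_\theta(G)$, and the open orbits exhaust $\A$ up to a null set. Hence $\cF$ is unitary. The inversion formula is the formula for its adjoint.

For an operator $A$ with Schwartz kernel, put $f_A(g)=\Tr(U(g)^{-1}AD)$, a smooth function. For $h\in\cS(\cO)$, the inversion formula and \eqref{eq-D} give $\cF^{-1}h=f_A$ with $A=D^{1/4}\Op(h)D^{-1/4}$. The map $h\mapsto A$ is an algebra isomorphism, and item 1 gives $\int f_A\overline{f_{A'}}\,dg=\Tr(ADA'^*)$. Now $f_{A_2}(k^{-1}g)=\overline{f_{A'}(k)}$, where $A'D=(A_2DU(g)^{-1})^*$. Therefore
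\[
(f_{A_1}*f_{A_2})(g)=\Tr\big(A_1A_2DU(g)^{-1}\big)=f_{A_1A_2}(g),
\]
which proves item 3.
\end{proof}

\begin{remark}\label{rmk-wigner}
The Euclidean kernel $e^{\ii\langle\eta,\log g\rangle}$ of \cite{AFK,BH} cannot replace $\cE_g$. Consider the normal $j$-group of the six-dimensional Siegel domain. Its Lie algebra is $\mathfrak h\ltimes V$, where $V^*$ is the space of symmetric $2\times2$ matrices and the lower triangular group acts by $k\mapsto hkh^T$. One of the open orbits lies over $\{k_{11}>0,\ \det k<0\}$. For $A\in\mathfrak h$ and $v\in V$, the coefficients of its representation are, up to a positive density,
\[
\langle\psi,U(e^{A+v})\psi'\rangle=\int e^{\ii\langle\tilde k,v\rangle}\,\overline{\psi(e^{A/2}\cdot k)}\,\psi'(e^{-A/2}\cdot k)\,dk,\qquad\tilde k=\int_{-1/2}^{1/2}e^{tA}\cdot k\,dt .
\]
Take $k=\mathrm{diag}(1,-1)$, and let $A$ be the nilpotent matrix with lower entry $s$. Then $\tilde k=\mathrm{diag}(1,s^2/12-1)$, which is positive definite for $s^2>12$. So for positive $\psi$ and $\psi'$, the Euclidean Fourier transform of the coefficient has mass in another open orbit. The normalizing weights in \cite{BH} are positive and do not depend on $v$, so they do not change this.
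\end{remark}

\subsection{Application to dual cocycles}

Suppose that a square-integrable irreducible projective representation of a group has a unitary equivariant quantization map, and that the twisted group von Neumann algebra is a type I factor. By \cite[\S2]{BGNT1}, these data define a unitary dual $2$-cocycle, that is, a non-formal Drinfeld twist.

\begin{corollary}
On every unimodular exponential Lie group with a left-invariant symplectic form, the map $\Op$ defines a unitary dual $2$-cocycle.
\end{corollary}

\begin{proof}
By \eqref{eq-pf}, $\Pf$ is constant on $\cO$, hence on $\A$. So $\cO=\A$, and $L^2_\theta(G)$ is a multiple of the single irreducible representation $U$. The twisted group von Neumann algebra is thus a type I factor. Theorem \ref{thm-quant} provides the quantization map.
\end{proof}

\section{Other groups and other orbits}

\subsection{Solvable groups}

Outside the exponential class we keep the quantization, but we do not claim that the star-exponential is a function.

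\begin{proposition}\label{prop-solv}
Let $\cO$ be a simply connected, relatively open co-adjoint orbit of a connected, simply connected solvable Lie group $G$. Then Theorem \ref{thm-quant} holds for a suitable unitary representation $U$ of $G$. The map $g\mapsto\Op^{-1}(U(g))$ is a morphism into $\mathcal M_\theta(\cO)$, and $\Op(\lambda_X)=-\ii\theta\,dU(X)$.
\end{proposition}

\begin{proof}
In the proof of Proposition \ref{prop-mod}, we still have $S\supset K$. So we may choose $\ka$ in the split part of $\kt$, and we form $\kG=\g\rtimes\ks=\kb\rtimes\ks$. The rest of that proof gives a triangular datum on $\kb$, with all $\Lambda_i=\R$. Lemma \ref{lem-schwartz} is unchanged. We apply Theorems \ref{thm-quant} and \ref{thm-exp} to $B$, with $S_0$ trivial.

The group $S$ acts linearly on $\kv_\nu$ at the steps (L), trivially at the steps (E), and by rotations of $\ke$ at the steps (H). Let $R$ be the tensor product of the corresponding unitary linear substitutions and metaplectic representations. It is a representation of the universal cover $\tilde S$, it acts smoothly on $\cS(Q)$, and it commutes with $m\Sigma$. By induction on the reduction, it implements the action of $S$ on $U(B)$. So $U$ extends to $B\rtimes\tilde S\supset G$, and $\Op$ is equivariant under this group.

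For $s\in\ks$, let $T$ be the symbol of $-\ii\theta\,dR(s)$. For $b\in B$ we have $\Ad_bs-s\in\kb$, so
\[
T\circ b^{-1}-T=\lambda_{\Ad_bs-s}=\lambda_s\circ b^{-1}-\lambda_s .
\]
Hence $T-\lambda_s$ is a real constant, linear in $s$. Twisting $R$ by a character of $\tilde S$ removes it.
\end{proof}

\subsection{An obstruction}

One would like an equivariant quantization of all orbits of all exponential groups, or at least of almost all orbits, which would give an invariant version of \cite{AC}. This is impossible. The corresponding phenomenon for formal star-products is well known; see \cite{FS}.

\begin{proposition}\label{prop-no}
Let $G$ be the nilpotent group whose Lie algebra has a basis $X,Y_0,\dots,Y_3$ with nonzero brackets $[Y_a,X]=Y_{a-1}$, $a=1,2,3$. Let $\cO=G\xi$ with $\xi(Y_0)\neq0$, and let $U$ be the representation attached to $\theta^{-1}\cO$. Then every bounded $G$-equivariant map from $L^2(\cO)$ to the Hilbert--Schmidt operators of $U$ is zero.
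\end{proposition}

\begin{proof}
Let $V$ be the abelian ideal spanned by the $Y_a$, and put $c(t)=(e^{tX}\xi)|_V$. Its components satisfy $c_a'=c_{a-1}$. Both $c_0\neq0$ and $\kappa=2c_0c_2-c_1^2$ are constant.

The orbit is $c(\R)\times\R$, and $Y\in V$ translates the last coordinate by $\pm\langle c'(t),Y\rangle$. So the spectral measure of $V$ on $L^2(\cO)$ is carried by the points
\[
y=u\,c'(t)=(0,uc_0,uc_1,uc_2).
\]
The representation $U$ acts on $L^2(\R)$, where $Y$ multiplies by $e^{\ii\langle c(t),Y\rangle/\theta}$. So on Hilbert--Schmidt operators, the spectral measure class of $V$ is the image of $dt\,du$ under
\[
y=\theta^{-1}\big(c(t+\tfrac{\theta u}2)-c(t-\tfrac{\theta u}2)\big)=\big(0,uc_0,uc_1,uc_2+\tfrac{1}{24}\theta^2u^3c_0\big).
\]
The polynomial $c_0^2(2y_1y_3-y_2^2)-\kappa y_1^2$ vanishes on the first family of points. On the second it equals $\theta^2c_0^4u^4/12$, which is nonzero almost everywhere. The two representations of $\exp V$ are therefore disjoint.
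\end{proof}

\end{document}
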